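\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\triangleright}

\title{\large\textbf{BIFRAMED TANGLES AND THE FREE RIBBON HOPF ALGEBRA}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We realize the morphisms of the symmetric monoidal category freely generated by a ribbon Hopf algebra as `biframed' tangles: framed tangles in thickened surfaces that carry a vector field as a second framing. We show that every such tangle has a unique irreducible representative. We then deduce that a morphism commutes with the adjoint action if and only if it is the universal invariant of a bottom tangle in a handlebody, and that this tangle is unique. For morphisms without inputs this proves a conjecture of Habiro.
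\end{abstract}

\section{Introduction and Motivation}

Bottom tangles are the setting in which K.~Habiro \cite{habiro} studied universal quantum invariants. They consist of $n$ framed arcs in a cube, with end-points in adjacent pairs on the bottom face. A ribbon Hopf algebra $H$ assigns to such a tangle an element of $H^{\otimes n}$, from which the Reshetikhin-Turaev invariants of its closure are obtained by taking traces. This element is invariant under the adjoint action of $H$. More generally, a bottom tangle in a handlebody of genus $m$ gives a map $H^{\otimes m}\to H^{\otimes n}$ that commutes with the adjoint action. This defines a functor $J$ from the category $\BB$ of bottom tangles in handlebodies to $H$-modules.

One may ask whether topology accounts for \textit{all} the invariant elements that can be written down in a general ribbon Hopf algebra. To make this precise Habiro takes $H$ to be the free ribbon Hopf algebra in a symmetric monoidal category. Its elements can be drawn as virtual tangles, and he conjectured \cite[Sec.~14.2.4]{habiro} that invariance under the adjoint action characterizes the classical bottom tangles among the virtual ones.

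In this paper we prove this conjecture, and extend it to operations with any number of inputs: for the free ribbon Hopf algebra the functor $J$ is fully faithful (Theorem \ref{thm:main}). So every equivariant operation comes from a tangle, and the only relation between these operations is isotopy. The same holds for linear combinations. For instance, the centre of the free ribbon Hopf algebra is the polynomial ring on the prime knots, with the ribbon element and its inverse adjoined (Corollary \ref{cor:centre}).

Similar ideas appear in W.~Moltmaker's work on quantum invariants of knotoids \cite{moltmaker}. There an open diagram is given a second framing, its `coframing', which records the turning that quantum invariants can see, and the resulting biframed diagrams are given a geometric realization. It is also pointed out there that the end-points of a knotoid must not be represented by module morphisms, since strands could then be pulled across them and the knotoid undone. Habiro's conjecture is a strong form of this observation: whatever behaves as a module morphism can be pulled back into a cube. To prove it we record turning by a vector field on a surface, for which we borrow the name coframing. This gives a geometric realization of every morphism of the free ribbon Hopf algebra, in which the pulling can be carried out.

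Several of our tools have close relatives. Turning numbers are recorded in Kauffman's rotational virtual knots \cite{kauffman} and in the knotoid invariants of \cite{gk,mv}. Brochier \cite{brochier} realized virtual tangles on surfaces with boundary and proved a universal property for them, and the algebraic description of virtual bottom tangles is indicated in \cite{habiro}. That classical knots embed in virtual knots is well known \cite{gpv}. Theorem \ref{thm:unique} is a coframed, relative version of Kuperberg's theorem on minimal surfaces \cite{kuperberg}; see Chrisman \cite{chrisman} for long virtual knots and their commutation. Our proof of it needs no $3$-manifold theory. It lifts a minimal diagram to a covering surface, in the spirit of the parity arguments of Manturov \cite{manturov} and Boden and Rushworth \cite{br}.

\section{Definitions and Geometric Realizations}

We first recall the two categories to be compared. We then introduce biframed tangles, identify them with the morphisms of the free ribbon Hopf algebra, and find their irreducible representatives.

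\subsection{Ribbon Hopf Algebras and Bottom Tangles}

\begin{definition}\label{def:free}
Let $\HH$ be the strict symmetric monoidal category freely generated by a Hopf algebra $(H,\mu,\eta,\Delta,\epsilon,S^{\pm1})$ with invertible elements $R$ of $H\otimes H$ and $r$ of $H$, subject to
\begin{gather*}
R\Delta(x)=\Delta^{op}(x)R,\qquad (\Delta\otimes\id)R=R_{13}R_{23},\qquad (\id\otimes\Delta)R=R_{13}R_{12},\\
rx=xr,\qquad \Delta(r)=(R_{21}R)^{-1}(r\otimes r),\qquad S(r)=r,\qquad \epsilon(r)=1 .
\end{gather*}
We call $H$ the \textbf{free ribbon Hopf algebra}, and write $\HH(m,n)$ for the set of morphisms $H^{\otimes m}\to H^{\otimes n}$.
\end{definition}

Here an element is a morphism from the unit object. As usual we write morphisms as multilinear formulas, with $\Delta(x)=x_{(1)}\otimes x_{(2)}$ and $R=R'\otimes R''$. Put $u=S(R'')R'$ and $g=ur^{-1}$. The following standard identities \cite[Ch.~VIII, XIV]{kassel} are formal consequences of the axioms, so they hold in $\HH$:
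\begin{equation}\label{eq:standard}
\begin{gathered}
\Delta(g)=g\otimes g,\qquad \epsilon(g)=1,\qquad S^2(x)=gxg^{-1},\qquad u^{-1}=R''S^2(R'),\\
(S\otimes\id)R=R^{-1},\qquad(\id\otimes S)R^{-1}=R,\qquad (\epsilon\otimes\id)R=(\id\otimes\epsilon)R=1 .
\end{gathered}
\end{equation}

\begin{definition}
The \textbf{adjoint action} is $h\act x=h_{(1)}xS(h_{(2)})$, extended to tensor powers of $H$ using $\Delta$. A morphism $f\in\HH(m,n)$ is \textbf{equivariant} if $f(h\act x)=h\act f(x)$ in $\HH(m+1,n)$.
\end{definition}

\begin{definition}\cite{habiro}
Let $Q\subseteq\mathbb{R}^2$ be a square with $m$ bands, each shaped like $\cap$, attached side by side along its top. Leave a segment $a_0$ free at the left end of the top side. Let $a_i$ be a horizontal arc across the left leg of the $i$-th band, and mark $2n$ points on the bottom side. A \textbf{bottom tangle in a handlebody} is a framed tangle in $Q\times[0,1]$ consisting of $n$ arcs, of which the $j$-th runs from point $2j$ to point $2j-1$. We write $\BB(m,n)$ for the set of their isotopy classes.
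\end{definition}

Note that cutting $Q$ along $a_1,\dots,a_m$ leaves a disc.

\subsection{Biframed Tangles}

\subsubsection{Coframed Surfaces}

\begin{definition}
A \textbf{biframed tangle} $X=(\Sigma,\xi,T)$ of type $(m,n)$ consists of the following.
\begin{itemize}
\item A compact oriented surface $\Sigma$, with $m$ disjoint numbered proper arcs called \textbf{gates}, and with $n$ numbered \textbf{tails} and $n$ numbered \textbf{heads}, which are further points of $\partial\Sigma$. Gates, tails and heads are the \textbf{marks}. Every component of $\Sigma$ must contain a mark.
\item A nowhere zero vector field $\xi$ on $\Sigma$, the \textbf{coframing}. It is transverse to the gates, points inwards at the tails, and points outwards at the heads.
\item A framed tangle $T\subseteq\Sigma\times[0,1]$ of $n$ arcs, the \textbf{strands}, running at their ends at height $\frac12$ from the $j$-th tail to the $j$-th head. Strands may pass freely through the gates.
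\end{itemize}
We identify biframed tangles that differ by an orientation-preserving diffeomorphism of marked surfaces, a homotopy of coframings, or an isotopy of $T$ fixing its ends.
\end{definition}

\begin{definition}
Suppose that $T$ is isotoped into $\Sigma_0\times[0,1]$, where $\Sigma_0\subseteq\Sigma$ is a compact subsurface that contains a neighbourhood of the marks and has a mark in each component. Then $(\Sigma_0,\xi,T)$ is a \textbf{restriction} of $X$. \textbf{Equivalence} of biframed tangles is the equivalence relation generated by restriction. We write $\VV(m,n)$ for the set of equivalence classes.
\end{definition}

After removing a collar we may always assume that $\Sigma_0$ meets $\partial\Sigma$ only in small intervals around the tails, the heads and the ends of the gates. We think of $\xi$ as pointing \textit{down}. The orientation, together with an auxiliary metric in which the gates are perpendicular to $\xi$, then gives a meaning to left and right. Diagrams are always blackboard framed.

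A bottom tangle in a handlebody is a biframed tangle, with gates $a_1,\dots,a_m$ and the downward vector field of the plane. To meet the condition at the tails we turn $\xi$ near each of them by half a turn, so that the strand starts downwards and turns through the leftward direction before it rises.

\subsubsection{The Universal Invariant}

\begin{definition}\label{def:J}
Take a diagram of $X$ that is transverse to the gates, and in which the strands point downwards at their ends and at all crossings. Label it as follows.
\begin{itemize}
\item A crossing of sign $\pm$ receives $R^{\pm1}$, with the first factor on the under-strand.
\item A point where a strand points to the right receives $g$ if the strand is turning counter-clockwise relative to $\xi$, and $g^{-1}$ if it is turning clockwise.
\item Let $x$ be the input belonging to a gate that is crossed $k$ times. From left to right these $k$ points receive $x_{(1)},\dots,x_{(k)}$, with $S$ applied wherever the strand points upwards. If $k=0$ the gate contributes $\epsilon(x)$.
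\end{itemize}
Multiply the labels along each strand, writing later labels to the left. The result is the \textbf{universal invariant} $J(X)\in\HH(m,n)$.
\end{definition}

On $\BB(m,n)$ this is the functor $J$ of \cite{habiro}. The next lemma is the familiar fact that tangles give module maps.

\begin{lemma}\label{lm:natural}
Consider a diagram without closed components in a rectangle with the downward coframing, with all its ends on the top and bottom sides. Labelling the top side as a gate with input $h$ gives the same morphism as labelling the bottom side in this way.
\end{lemma}

\begin{proof}
Slice the diagram horizontally. For a crossing the claim is $R\Delta(h)=\Delta^{op}(h)R$. For the four cups and caps it is
\[
h_{(1)}S(h_{(2)})=S(h_{(1)})h_{(2)}=\epsilon(h),\quad h_{(2)}g^{-1}S(h_{(1)})=\epsilon(h)g^{-1},\quad S(h_{(2)})gh_{(1)}=\epsilon(h)g .
\]
The last two identities follow from $S^2(x)=gxg^{-1}$.
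\end{proof}

\begin{lemma}
The morphism $J(X)$ depends only on the class of $X$ in $\VV(m,n)$.
\end{lemma}

\begin{proof}
The crossings and gates cut the strands into edges. The total exponent of $g$ on an edge is its turning number relative to $\xi$. A homotopy of $\xi$, or a different way of making the crossings point down, changes these numbers only through full rotations of crossings. Such a rotation conjugates $R^{\pm1}$ by $g\otimes g=\Delta(g)$, which commutes with $R$.

An isotopy of $T$ is a sequence of framed Reidemeister moves in discs away from the gates, and of moves that push a cup, cap or crossing through a gate. On a disc we may take $\xi$ to be the downward field. The first kind of move is then covered by the usual invariance of the universal invariant \cite{habiro,ohtsuki}, whose proof uses only the relations of Definition \ref{def:free}. The second kind is covered by Lemma \ref{lm:natural}. Finally, passing to a subsurface that contains the diagram changes no label.
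\end{proof}

\begin{remark}\label{rk:labels}
A biframed tangle is equivalent to its restriction to a regular neighbourhood of its diagram and gates. This neighbourhood has a disc for each crossing, a disc for each gate and a band for each edge, and the coframing on a band is determined by the turning number. Hence the class of $X$ is determined by the lists of labels along its strands. Conversely, any way of arranging labels as in Definition \ref{def:J} into $n$ lists is realized by such a surface.
\end{remark}

\begin{example}\label{ex:knotoid}
Take a planar knotoid diagram that points down at both ends, and draw it in a large disc from which two small discs have been removed, one at each end. This is a biframed tangle of type $(0,1)$. Swivelling an end through a full turn changes the coframing of \cite{moltmaker} by $\pm1$, and it multiplies $J$ on one side by $g^{\pm1}$.
\end{example}

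\subsubsection{Geometric Realization}

Biframed tangles can be composed. Let $X$ have type $(m,n)$ and $Y$ type $(n,k)$. Cut the surface of $Y$ along its $j$-th gate. Glue the upper side of the cut to a boundary interval around the $j$-th tail of $X$, and the lower side to an interval around the $j$-th head. Reconnect the strands of $Y$ by replacing the $j$-th strand of $X$ with parallel copies taken along its framing. Do this for all $j$ and discard unmarked components. The result is $Y\circ X$.

Restrictions of $X$ or $Y$ induce restrictions of $Y\circ X$. So do isotopies, since a cup, cap or crossing pushed through a gate of $Y$ can be slid along the parallel copies. Thus $\VV$ is a category, in which the identity of $1$ is a single strand passing down through a single gate. It is strict symmetric monoidal under disjoint union, the symmetry being given by renumbering.

\begin{theorem}\label{thm:realization}
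The map $J:\VV(m,n)\to\HH(m,n)$ is a bijection. In this sense biframed tangles are the geometric realization of $\HH$.
\end{theorem}

\begin{proof}
We construct a symmetric monoidal functor $G:\HH\to\VV$. Each generator is sent to a regular neighbourhood of a planar picture, with the downward coframing:
\begin{itemize}
\item $\eta$ is a vertical strand, and $\epsilon$ is a gate on its own;
\item $\mu$ is a vertical strand passing through gate $2$ and then gate $1$;
\item $\Delta$ is two vertical strands through one gate, the left one being strand $1$;
\item $S^{\pm1}$ is a zigzag whose upward part crosses a gate, with leftward cup and cap for $S$ and rightward ones for $S^{-1}$;
\item $R^{\pm1}$ is a crossing of sign $\pm$ whose under-strand is strand $1$;
\item $r^{\pm1}$ is a strand with one kink of sign $\mp$.
\end{itemize}
The bialgebra axioms, the relations $SS^{-1}=S^{-1}S=\id$ and $\epsilon(r)=1$, and the formulas for $(\Delta\otimes\id)R$ and $(\id\otimes\Delta)R$ hold by Remark \ref{rk:labels}: in each case the two sides have the same crossings, gate passages and turning numbers. For each remaining relation, both sides are restrictions of isotopic diagrams on one planar surface. The two antipode axioms retract a leftward cup or cap through a gate. The relations $R\Delta(x)=\Delta^{op}(x)R$ and $rx=xr$ slide a crossing or a kink through a gate. Invertibility of $R$ is the second Reidemeister move. The other relations for $r$ say that opposite kinks cancel, that a kink can be turned upside down, and that a doubled negative kink is a negative full twist with a negative kink on each strand. So $G$ is well-defined.

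Let $\gamma\in\VV(0,1)$ be a strand without crossings and with turning number $1$. We claim that $G(g)=\gamma$. The composite of two zigzags passes down through its gate, with turning number $-1$ before and $+1$ after it. Hence $S^2(x)=\gamma x\gamma^{-1}$ in $\VV$. Reading off the positive kink whose loop lies to the right gives, in $\VV$,
\[
r^{-1}=R''\gamma R'=R''S^2(R')\gamma=u^{-1}\gamma ,
\]
which proves the claim. It follows that $G(J(X))$ has a diagram with the same lists of labels as $X$. So $G(J(X))=X$ by Remark \ref{rk:labels}, and $J$ is injective.

By the same remark, the image of $J$ consists of all morphisms obtained by multiplying labels along $n$ outputs. This set contains the identities. It is clearly closed under permuting outputs, applying $\mu$, and adding a factor $\eta$ or $R^{\pm1}$. It is closed under applying $\Delta$, $\epsilon$ or $S$ to an output, because these maps are multiplicative or anti-multiplicative, and they turn each label into a product of labels by Definition \ref{def:free} and \eqref{eq:standard}. It is then also closed under $S^{-1}=g^{-1}S(\cdot)g$, and under adding a factor $r=S(R'')R'g^{-1}$ or $r^{-1}=R''gR'$. Hence $J$ is surjective.
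\end{proof}

\subsection{Irreducible Biframed Tangles}

Equivalence allows the surface to grow and shrink any number of times. We now show that shrinking is enough.

\begin{definition}
A \textbf{hole} of $X$ is a boundary circle of $\Sigma$ that meets no mark, and such that $\xi$ extends over a disc glued to it. Gluing in this disc is called \textbf{filling} the hole. The extension of $\xi$ is unique up to homotopy, and $X$ is a restriction of the result.

A restriction to $\Sigma_0$ is \textbf{essential} if no boundary circle of $\Sigma_0$ that lies in the interior of $\Sigma$ bounds a disc in $\Sigma$. A \textbf{descendant} of $X$ is obtained from $X$ by finitely many fillings and essential restrictions. We call $X$ \textbf{irreducible} if it is its own only descendant.
\end{definition}

\begin{remark}\label{rk:discs}
Let $\Sigma_0$ be any restriction, and suppose that one of its boundary circles bounds a disc in the interior of $\Sigma$. This disc contains no mark, so it lies outside $\Sigma_0$ and the circle is a hole. Filling all such holes turns $\Sigma_0$ into an essential restriction. In particular equivalence is generated by fillings and essential restrictions.
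\end{remark}

\begin{lemma}\label{lm:terminate}
There is no infinite sequence of fillings and essential restrictions in which every step changes the biframed tangle.
\end{lemma}

\begin{proof}
Order the pairs $(-\chi(\Sigma),-\lvert\partial\Sigma\rvert)$ lexicographically, where $\lvert\partial\Sigma\rvert$ is the number of boundary circles. Since $\Sigma$ has at most $m+n$ components, the first entry is bounded below, and the second is bounded once the first is fixed. So there is no infinite decreasing sequence of pairs. A filling lowers the first entry.

For an essential restriction, let $Z$ run over the closures of the components of $\Sigma\setminus\Sigma_0$, and let $k_Z$ be the number of arcs in $Z\cap\Sigma_0$. Then $\chi(\Sigma)=\chi(\Sigma_0)+\sum_Z(\chi(Z)-k_Z)$. Each summand is at most $0$, because a disc $Z$ has $k_Z\geq1$. A summand is $0$ only if $Z$ is a collar of part of $\partial\Sigma$, or an annulus glued to $\Sigma_0$ along both its boundary circles. Removing such an annulus increases the number of boundary circles. So either the pair decreases, or only collars were removed and the biframed tangle is unchanged.
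\end{proof}

The key step is the following.

\begin{lemma}\label{lm:cover}
Every biframed tangle $X$ has an essential restriction $X_{\min}$ that is also an essential restriction of every essential restriction of $X$.
\end{lemma}

\begin{proof}
Define the size of a diagram to be its number of crossings plus its number of intersections with the gates. Let $D$ be a diagram of least size among all diagrams on $\Sigma$ of tangles isotopic to $T$. Let $\Gamma$ be the union of $D$ and the gates. Let $\Sigma_{\min}$ be a regular neighbourhood of $\Gamma$, with the discs of Remark \ref{rk:discs} filled in. This defines $X_{\min}$.

Let $(\Sigma_0,\xi,T_0)$ be any essential restriction. Each component $C$ of $\Sigma_0$ is $\pi_1$-injective in $\Sigma$, and lifts homeomorphically to the cover of $\Sigma$ that corresponds to $\pi_1(C)$. Let $p:\widetilde\Sigma\to\Sigma$ be the disjoint union of these covers. Regard $\Sigma_0$, with its marks, as a subsurface of $\widetilde\Sigma$, and pull back $\xi$. The inclusion $\Sigma_0\subseteq\widetilde\Sigma$ is a homotopy equivalence. Therefore every compact subset of $\widetilde\Sigma$ lies in a subsurface obtained by adding collars to $\Sigma_0$, and can be pushed into $\Sigma_0$ by an isotopy that fixes the marks.

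Choose an isotopy in $\Sigma\times[0,1]$ from $T_0$ to the tangle with diagram $D$, and lift it to $\widetilde\Sigma\times[0,1]$ starting at $T_0$. At each time the lifted strands are embedded and disjoint, because their projections are. So the lift is an isotopy of framed tangles, ending at a lift $\widetilde D$ of $D$. Pushing this isotopy into $\Sigma_0$ shows that $\widetilde D$ becomes a diagram of $T_0$ on $\Sigma_0$, and hence a diagram of $T$ on $\Sigma$.

The crossings and gate passages of $\widetilde D$ map injectively to those of $D$. Since $D$ has least size, they map bijectively. Hence $p$ maps the union of $\widetilde D$ and the gates of $\Sigma_0$ homeomorphically onto $\Gamma$. The inverse is a section of $p$ over $\Gamma$. It extends over a regular neighbourhood of $\Gamma$, and then over the discs, to an embedding $\Sigma_{\min}\to\widetilde\Sigma$ that respects marks and coframings. Pushing its image into $\Sigma_0$ exhibits $X_{\min}$ as a restriction of $(\Sigma_0,\xi,T_0)$. This restriction is essential, since a circle that bounds a disc in $\widetilde\Sigma$ projects to a null-homotopic circle in $\Sigma$.
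\end{proof}

\begin{theorem}\label{thm:unique}
Every biframed tangle has exactly one irreducible descendant, and equivalent biframed tangles have the same irreducible descendant.
\end{theorem}

\begin{proof}
We use Newman's lemma \cite{newman}: if a rewriting relation terminates, and any two single steps from the same object lead to a common descendant, then each class of the equivalence relation it generates has exactly one terminal object. By Remark \ref{rk:discs} and Lemma \ref{lm:terminate} it remains to compare two single steps from $X$.

Two essential restrictions have the common descendant $X_{\min}$ of Lemma \ref{lm:cover}. Two fillings commute. Finally let $X_0$ be an essential restriction of $X$, and let $\widehat X$ be a filling of $X$. Then $X_0$ is a restriction of $\widehat X$. By Remark \ref{rk:discs}, filling some holes of $X_0$ gives an essential restriction of $\widehat X$, which is a common descendant.
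\end{proof}

\section{Equivariant Operations}

In this section we express the adjoint action by one extra gate. Equivariance will say that this gate is equivalent to one that no strand crosses, and Theorem \ref{thm:unique} will turn this into a statement about the tangle.

\subsection{Based Tangles}

\begin{definition}
A biframed tangle $X$ of type $(m,n)$ is \textbf{based} if its surface contains $Q$, with its marks and coframing, as a subsurface whose frontier is the arc $a_0$. In that case $X^+$ denotes the biframed tangle of type $(m+1,n)$ obtained by declaring $a_0$ to be an additional gate, listed first.
\end{definition}

The strands of a based tangle start and end in $Q$, but may leave it through $a_0$. A bottom tangle becomes based when a strip is added above $a_0$.

\begin{lemma}\label{lm:based}
Every biframed tangle is equivalent to a based one.
\end{lemma}

\begin{proof}
Cut $\Sigma$ along its gates. The result has $2m+2n$ distinguished boundary intervals: the two sides of each gate, and an interval around each tail and head. These correspond to the $2m$ feet of the bands of $Q$ and the $2n$ points on its bottom side, the lower side of a gate corresponding to a left foot. Inside the square choose disjoint ribbons from these $2m+2n$ places to $a_0$. Add a strip above $a_0$, extend the ribbons across it, and join each of them by a further untwisted ribbon to the corresponding interval of the cut surface.

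The ribbons, the bands of $Q$ and the cut surface together form a copy of $\Sigma$, whose marks are those of $Q$. Continue the strands in parallel along the ribbons and bands. The coframing on the ribbons outside $Q$ can be given any number of turns, so we can choose it such that this copy of $\Sigma$ has the original coframing. Then $X$ is a restriction of a based tangle.
\end{proof}

\begin{lemma}\label{lm:action}
Let $X$ be based, and put $f=J(X)$ and $F=J(X^+)$. Then $f$ is equivariant if and only if $F(h,x)=\epsilon(h)f(x)$.
\end{lemma}

\begin{proof}
Isotope the diagram so that the strands run in parallel through each band of $Q$, and apply Lemma \ref{lm:natural} to the square. Labelling the bottom side by $h$ multiplies the $j$-th output by $h_{(2j-1)}$ on the left and by $S(h_{(2j)})$ on the right. This gives $h\act f(x)$.

Labelling the top side puts $h_{(1)}$ on $a_0$, and the further factors of the coproduct on the feet of the bands. Suppose that a band with input $x$ receives $y$ on its left foot and $z$ on its right foot. We claim that this has the effect of replacing $x$ by $yxS(z)$. If the band carries $k$ strands, then the $j$-th strand from the left at the gate receives $z'=z_{(k+1-j)}$ at the right foot. If it points down at the gate, its labels multiply to $y_{(j)}x_{(j)}S(z')$. If it points up, they multiply to
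\[
z'g^{-1}S(x_{(j)})S(y_{(j)})=g^{-1}S\big(y_{(j)}x_{(j)}S(z')\big).
\]
Since the coproduct of $S(z)$ has $j$-th factor $S(z')$, the claim follows. We conclude that
\begin{equation}\label{eq:action}
F(h_{(1)},h_{(2)}\act x)=h\act f(x).
\end{equation}
If $F=\epsilon\otimes f$, then \eqref{eq:action} says that $f$ is equivariant. Conversely, if $f$ is equivariant then
\[
F(h,x)=F\big(h_{(1)},h_{(2)}S(h_{(3)})\act x\big)=h_{(1)}\act f\big(S(h_{(2)})\act x\big)=\epsilon(h)f(x).\qedhere
\]
\end{proof}

A descendant of a based tangle need not be based. However, we can keep $Q$ alongside it.

\begin{lemma}\label{lm:track}
Let $X$ be based. Then every descendant of $X^+$ is a restriction of $Z^+$ for some based tangle $Z$. Moreover, every descendant of a bottom tangle $b\in\BB(m,n)$ is a restriction of $b$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is a restriction of $Z^+$. Then so is every restriction of $Y$, and it remains to consider the filling of a hole $c$ of $Y$. The circle $c$ misses all the gates, including $a_0$. So it either lies in $Q$ or is disjoint from $Q$.

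If $c$ lies in $Q$, then it lies in the disc obtained by cutting $Q$ along $a_1,\dots,a_m$, and hence bounds a disc in $Q$. By Remark \ref{rk:discs} the filling takes place inside $Z^+$.

If $c$ is disjoint from $Q$, cut the surface of $Z$ along $c$. Cap the side adjacent to $Y$ with a disc, over which $\xi$ extends because $c$ is a hole, and discard any unmarked component. This leaves $Q$ and its frontier untouched. So we obtain a based tangle $Z_1$ such that the filling of $Y$ is a restriction of $Z_1^+$.

For descendants of a bottom tangle only the first case occurs.
\end{proof}

\subsection{Habiro's Conjecture}

\begin{theorem}\label{thm:main}
For all $m,n\geq0$ the universal invariant is a bijection
\[
\BB(m,n)\ \longleftrightarrow\ \{f\in\HH(m,n)\ :\ f\text{ is equivariant}\}.
\]
In particular, the elements of $H^{\otimes n}$ that are invariant under the adjoint action are exactly the universal invariants of the $n$-component bottom tangles.
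\end{theorem}

\begin{proof}
A bottom tangle does not cross $a_0$, so its universal invariant is equivariant by Lemma \ref{lm:action}.

For surjectivity let $f$ be equivariant. By Theorem \ref{thm:realization} and Lemma \ref{lm:based} we have $f=J(X)$ with $X$ based. Let $X'$ be the disjoint union of $X$ and a disc that contains one gate $a_0$ and nothing else. By Lemma \ref{lm:action},
\[
J(X^+)=\epsilon\otimes f=J(X').
\]
So $X^+$ and $X'$ are equivalent by Theorem \ref{thm:realization}, and have a common descendant $Y$ by Theorem \ref{thm:unique}.

Since $Y$ descends from $X'$, the gate $a_0$ lies in a component of its surface that contains no strand. Since $Y$ descends from $X^+$, it is a restriction of $Z^+$ for a based tangle $Z$, by Lemma \ref{lm:track}. Thus $Z$ has a diagram that misses $a_0$. Its strands start in $Q$ and never cross the frontier of $Q$, so they form a bottom tangle $b$, which is a restriction of $Z$. Finally $Z^+$ is equivalent to $X^+$, and setting $h=1$ in $J(Z^+)=J(X^+)$ gives $J(b)=J(Z)=f$.

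For injectivity suppose that $J(b)=J(b')$. By Theorems \ref{thm:realization} and \ref{thm:unique}, $b$ and $b'$ have the same irreducible descendant $Y$. By Lemma \ref{lm:track} it is a restriction of both. So $b$ and $b'$ are the images of the tangle of $Y$ under two embeddings of its surface in $Q$ that agree near the marks. Cut along the gates. Then $Q$ becomes a disc, and since $Y$ has no holes, its surface becomes a disjoint union of discs. An orientation-preserving embedding of such a union in a disc is determined up to isotopy by its restriction to the intervals where it meets the boundary. Hence the two embeddings are isotopic relative to the marks, and $b=b'$.
\end{proof}

\subsection{Consequences}

The relations of Definition \ref{def:free} involve no sums. So for a commutative ring $k$, the free ribbon Hopf algebra in a $k$-linear symmetric monoidal category has as its morphism spaces the free modules $k\HH(m,n)$. One might expect sums to produce new equivariant operations, but they do not.

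\begin{corollary}\label{cor:centre}
The equivariant elements of $k\HH(m,n)$ form a free $k$-module with basis $J(\BB(m,n))$. In particular, the elements $z\in k\HH(0,1)$ that satisfy $zx=xz$ form the polynomial ring
\[
k[r^{\pm1}]\big[\,J(K)\ :\ K\text{ a prime oriented knot with framing }0\,\big].
\]
\end{corollary}

\begin{proof}
For $f\in\HH(m,n)$ put $\hat f(h,x)=h_{(1)}\act f(S(h_{(2)})\act x)$. A combination $\sum c_ff$ is equivariant if and only if $\sum c_f\hat f=\sum c_f\,\epsilon\otimes f$. Setting $h=1$ recovers $f$ from either $\hat f$ or $\epsilon\otimes f$. So the morphisms $\hat f$ are distinct, and if $c_f\neq0$ then $\hat f=\epsilon\otimes f'$ for some $f'$. Setting $h=1$ again gives $f'=f$. Thus every $f$ that occurs is equivariant, and Theorem \ref{thm:main} applies.

An element is central if and only if it is invariant under the adjoint action. The set $\BB(0,1)$ consists of the framed oriented knots, and $J$ takes connected sums to products. The second statement now follows from the unique decomposition of knots into primes \cite{schubert}.
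\end{proof}

\begin{remark}
As a braided monoidal category, $\BB$ is generated by the structure maps of a Hopf algebra object together with kinks and clasps, and $J$ sends this object to Majid's braided group associated to $H$; see \cite{habiro,hm,majid}. So by Theorem \ref{thm:main} every equivariant operation is a composite of the braided group operations, the braiding, $r^{\pm1}$ and the clasp elements. Braided groups are used in \cite{moltmaker} as one source of module morphisms for the ends of a knotoid. For the free ribbon Hopf algebra, these operations exhaust the module morphisms between tensor powers of $H$.
\end{remark}

\begin{example}
Let $K$ be a planar knotoid as in Example \ref{ex:knotoid}, and suppose that $J(K)$ is central for some choice of coframing. We claim that $K$ is a knot tied in an embedded arc. Indeed, consider a hole of a restriction of $K$. It cannot be the outer boundary circle, since $S^2$ has no nowhere zero vector field. It cannot enclose an end-point either, since the restriction is connected and contains both ends. So it bounds a disc in the surface of $K$, and every descendant of $K$ is a restriction of $K$. By Theorem \ref{thm:main} and its proof, the irreducible descendant is a disc, which proves the claim.
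\end{example}

We close with two comments on the scope of Theorem \ref{thm:main}. The proof does not use the order of the heads and tails along the bottom of $Q$. It therefore applies to arbitrary tangles without closed components, once the adjoint action on the outputs is replaced by the action obtained from labelling the bottom side as a gate. We have not treated closed components. Also, as in Habiro's conjecture, equivariance here is an identity in $\HH$, so it must hold for ribbon Hopf algebras in all symmetric monoidal categories. We do not know whether it suffices to test it on ribbon Hopf algebras over a field.

\end{document}
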